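\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ov}{\overline}
\newcommand{\oA}{\ov{\mc{A}}}
\newcommand{\oB}{\ov{\mc{B}}}
\newcommand{\oE}{\ov{\mc{E}}}
\newcommand{\oH}{\ov{\mc{H}}}
\newcommand{\oL}{\ov{\mc{L}}}
\newcommand{\oM}{\ov{\mc{M}}}
\newcommand{\oN}{\ov{\mc{N}}}
\newcommand{\oxi}{\ov{\xi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\hdeg}{\widehat{\deg}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of the high-codimensional Yuan's inequality and the relative degree formula}
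\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song extended Yuan's arithmetic Siu inequality to higher codimension, and deduced the formula $\alpha_k(f)=\max\{\lambda_k(f),\lambda_{k-1}(f)\}$ for the arithmetic degrees of a dominant rational self-map. We give a short proof of each result.

We obtain the inequality, with Song's constant, by applying Yuan's theorem on universal hypersurfaces. Neither the arithmetic Demailly approximation theorem nor any Bertini theorem is needed.

We obtain the formula independently, from a B\'ezout estimate on the product of two graphs. This proof uses no inequality of Siu or Hodge type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective variety of dimension $d$ over $\ov{\mb{Q}}$ with an ample line bundle $H$, and let $f:X\dashrightarrow X$ be a dominant rational map. The growth of its iterates is measured by the \emph{dynamical degrees}
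\[\lambda_k(f)=\lim_{n\to\infty}\big((f^n)^*H^k\cdot H^{d-k}\big)^{1/n}.\]
These limits exist by work of Dinh--Sibony \cite{DS05} and Truong \cite{Tru20}. Dang \cite{Dan20} derived their existence from a form of Siu's inequality for cycles of any codimension.

Dang, Ghioca, Hu, Lesieutre and Satriano \cite{DGHLS22} defined arithmetic counterparts $\alpha_k(f)$ and conjectured that the dynamical degrees determine them. Song \cite{Son23} proved the conjecture. The main theorem of that paper is an arithmetic version of Dang's inequality, which extends Yuan's bigness theorem \cite{Yua08}. Its proof cuts the variety by divisors supplied by the arithmetic Demailly approximation theorem of Qu and Yin \cite{QY22}. That theorem rests in turn on Zhang's theory of ampleness, Bergman kernel asymptotics, compactness of quasi-plurisubharmonic functions, and the lattice point counts of Charles's arithmetic Bertini theorem \cite{Cha21}.

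Recently F.~Hu and Song \cite[Theorem 2.5]{HS26} derived an inequality of the same shape from the arithmetic Hodge index theorem, in the manner of J.~Hu and Xiao \cite{HX23}. It has the weaker constant $2^{k(d+1-k)}$ in place of $(d+2-k)^k$. Here we avoid the approximation theorem and keep Song's constant. We also show that the conjecture can be proved without either inequality.

\subsection{Definitions and main results}
We descend $(X,H,f)$ to a number field and view the result as a variety over $\mb{Q}$. This does not change $\lambda_k(f)$. After replacing $H$ by a multiple, we fix a projective model $\mc{X}$ of $X$ over $\mb{Z}$ and an ample Hermitian line bundle $\oH$ extending $H$. On a power of $\mc{X}$, the pull-back of $\oH$ from the $i$-th factor is written $\oH_i$.

\begin{definition}
Let $\Gamma_f\subset\mc{X}\times_{\mb{Z}}\mc{X}$ be the closure of the graph of $f$. For $0\leq k\leq d+1$ put
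\[\hdeg_k(f)=\big(\oH_1^{d+1-k}\cdot\oH_2^{k}\cdot\Gamma_f\big),\qquad \alpha_k(f)=\lim_{n\to\infty}\hdeg_k(f^n)^{1/n}.\]
For $0\leq k\leq d$ put $\deg_k(f)=\big(H_1^{d-k}\cdot H_2^k\cdot\Gamma_{f,\mb{Q}}\big)$. This is a positive integer, and $\lambda_k(f)=\lim\deg_k(f^n)^{1/n}$. We set $\deg_k=\lambda_k=0$ for $k=-1$ and $k=d+1$.
\end{definition}

Normalizing $\Gamma_f$, as is done in \cite{Son23}, gives the same numbers.

Our first result is a new proof of \cite[Theorem 1.2]{Son23}, including the case $r=0$.

\begin{thm}[Theorem \ref{Main}]\label{MainIntro}
Let $\oL_1,\ldots,\oL_k,\oM,\oN_1,\ldots,\oN_r$ be nef Hermitian line bundles on an arithmetic variety of relative dimension $d$, where $k\geq1$, $r\geq0$ and $r+k\leq d$. Write $\bN=\oN_1\cdots\oN_r$. If $\big(\oM^{d+1-r}\cdot\bN\big)>0$, then
\[\oL_1\cdots\oL_k\cdot\bN\leq(d+2-r-k)^k\,\frac{\big(\oL_1\cdots\oL_k\cdot\oM^{d+1-r-k}\cdot\bN\big)}{\big(\oM^{d+1-r}\cdot\bN\big)}\;\oM^k\cdot\bN,\]
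in the sense that the inequality holds after intersecting with any $d+1-r-k$ nef Hermitian line bundles.
\end{thm}

As in \cite{Son23}, we start from Yuan's theorem, which gives the case $k=1$, $r=0$, and the task is to insert the factors $\oN_i$. We do not look for a good divisor of $\oN_i$. We use a whole linear system at once, through its universal hypersurface $\mc{Z}\subset\mc{X}\times\mb{P}^q$. This is a projective bundle over $\mc{X}$, so it is automatically integral. It carries a nef bundle $\oxi$ such that $\oxi^{q}$ plays the role of $\oN_i$ and $\oxi^{q+1}$ is numerically zero. The inequality with the factor $\oN_i$ on $\mc{X}$ is then the leading term, as $t\to\infty$, of the inequality without that factor for $\oM+t\oxi$ on $\mc{Z}$.

The tools have earlier sources. Heights are computed by Mahler measures in the coefficients of generic linear forms in Philippon's work \cite{Phi86}, and averages over the compact torus are used similarly in \cite{Gua18,DHS24}. Adding a large multiple of a bundle on the base with zero top self-intersection is a device of Moriwaki \cite{Mor00}; see also the relative equidistribution theorem in \cite[\S5.4]{YZ26}. Our contribution is to combine the two as a substitute for Bertini's theorem, and to observe that the constant is preserved exactly.

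For arithmetic degrees we prove the following estimate of Leibniz type.

\begin{thm}[Theorem \ref{Leibniz}]\label{LeibnizIntro}
There is a constant $C$, depending only on $(\mc{X},\oH)$, such that all dominant rational self-maps $f,g$ of $X$ and all $0\leq k\leq d+1$ satisfy
\[\hdeg_k(f\circ g)\leq C\big(\deg_k(f)\,\hdeg_k(g)+\hdeg_k(f)\deg_{k-1}(g)\big).\]
\end{thm}

The proof is the classical reduction to the diagonal. The estimate yields \cite[Theorems 1.3 and 1.4]{Son23} in a few lines, and it replaces both Theorem \ref{MainIntro} and the matrix recursion in Song's argument.

\begin{thm}[Theorem \ref{Rel}]\label{RelIntro}
For $0\leq k\leq d+1$, the function $\hdeg_k$ is submultiplicative up to a constant depending only on $(\mc{X},\oH)$. The limit $\alpha_k(f)$ exists and equals $\max\{\lambda_k(f),\lambda_{k-1}(f)\}$.
\end{thm}

\subsection{Organization of the paper}
Section \ref{SecYuan} proves Theorem \ref{MainIntro}. Section \ref{SecRel} proves Theorems \ref{LeibnizIntro} and \ref{RelIntro}; from Section \ref{SecYuan} it needs only the quoted Theorem \ref{Zhang}(1). We do not revisit the results of \cite{Son23} on orbits of subvarieties.

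\subsection{Notation and Terminology}

\textbf{1.} An \emph{arithmetic variety} is an integral scheme, projective and flat over $\mb{Z}$. Generic fibers are denoted by Roman letters, and tensor products are written additively. Metrics are invariant under complex conjugation. A section is \emph{small} if its sup norm is at most $1$. The bundle $\oL(t)$ is $\oL$ with its norm multiplied by $e^{-t}$. Pull-backs are omitted from the notation.

\textbf{2.} A smooth Hermitian line bundle $\oL$ is \emph{nef} if its curvature is semipositive and its degree on every integral closed curve is nonnegative. It is \emph{ample} if, in addition, $L$ is ample and $\big(\oL^{\dim\mc{Y}}\cdot\mc{Y}\big)>0$ for every horizontal integral closed subscheme $\mc{Y}$. We also call $\oL$ nef if its metric is a uniform limit of smooth nef metrics.

Intersection numbers \cite{BGS94} extend to such limits by continuity \cite{Zha95b}. They are symmetric, multilinear and invariant under birational pull-back. Nef bundles have nonnegative intersection numbers on effective cycles \cite[Proposition 2.3]{Mor00}.

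\textbf{3.} If $\mc{Y}$ is an arithmetic variety of relative dimension $e$ and $s$ is a nonzero section of $\mc{L}$, then
\begin{equation}\label{induction}
\big(\oA_1\cdots\oA_e\cdot\di(s)\big)=\big(\oA_1\cdots\oA_e\cdot\oL\big)+\int_{\mc{Y}(\mb{C})}\log\|s\|\;c_1(\oA_1)\cdots c_1(\oA_e).
\end{equation}
For continuous metrics see \cite{Mai00,CT09}. If the $\oA_i$ are nef, the measure is positive of mass $(A_1\cdots A_e)$, so the integral is nonpositive when $s$ is small.

\textbf{4.} If the $\oA_i$ come from $\mc{Y}$ and the $\oB_j$ from another arithmetic variety $\mc{Y}'$, then
\begin{equation}\label{product}
\big(\oA_1\cdots\oA_a\cdot\oB_1\cdots\oB_b\cdot(\mc{Y}\times_{\mb{Z}}\mc{Y}')\big)=\big(\oA_1\cdots\oA_a\big)(B_1\cdots B_b)+(A_1\cdots A_a)\big(\oB_1\cdots\oB_b\big).
\end{equation}
Here $a+b=\dim(\mc{Y}\times_{\mb{Z}}\mc{Y}')$, and a product with the wrong number of factors is zero. This standard formula follows from \eqref{induction} by induction on the dimension; see also \cite[Proposition 3.2]{dJ18}.

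\textbf{5.} On $\mb{P}^q_{\mb{Z}}$, with coordinates $z_0,\ldots,z_q$, let $\oxi$ be $\mc{O}(1)$ with the canonical metric $\|s(z)\|=|s(z)|/\max_j|z_j|$. It is nef and $\big(\oxi^{q+1}\big)=0$. The measure $c_1(\oxi)^q$ is the Haar probability measure $dz$ on the torus $T=\{|z_0|=\cdots=|z_q|=1\}$. See \cite{Mai00}.

\section{The high-codimensional Yuan's inequality}\label{SecYuan}

We quote two results. The first is Yuan's bigness theorem.

\begin{thm}[{\cite[Theorem 2.2]{Yua08}}]\label{Yuan}
Let $\oL,\oM$ be ample on an arithmetic variety of dimension $n$. If $\big(\oM^n\big)>n\big(\oL\cdot\oM^{n-1}\big)$, then some positive multiple of $\oM-\oL$ has a nonzero small section.
\end{thm}

The second consists of two basic properties of ample bundles. They are due to Zhang \cite[Corollary 4.8 and Theorem 3.5]{Zha95a}, and to Moriwaki \cite[Corollary 5.1 and Theorem 0.2]{Mor15} when the generic fiber is singular.

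\begin{thm}\label{Zhang}
Let $\oN$ be ample on an arithmetic variety $\mc{X}$.
\begin{enumerate}
\item For all large $m$, the group $H^0(\mc{X},m\mc{N})$ has a basis of sections of sup norm at most $1/2$.
\item Suppose that $\mc{X}$ is normal, and let $\eps>0$. There is an $m_0\geq1$ such that for each $x\in\mc{X}(\mb{C})$ some $\sigma\in H^0(\mc{X},m_0\mc{N})\otimes\mb{C}$ satisfies $\|\sigma\|_{\sup}\leq1$ and $\|\sigma(x)\|>e^{-\eps m_0}$.
\end{enumerate}
\end{thm}

In (2), normality makes $\mc{X}_{\mb{C}}$ a disjoint union of varieties, and the cited theorem is applied to each of them.

We first recover the metric of $\oN$ from finitely many integral sections. Approximations of this kind are familiar; compare \cite{Sza23} and the rounding step in \cite[\S3]{QY22}. Nothing is required of the individual divisors.

\begin{lem}\label{Sections}
Let $\mc{X}$ be a normal arithmetic variety of relative dimension $d$. Let $\oN$ be ample, with $\mc{N}$ ample on $\mc{X}$, and let $\eps>0$. There are $m,q\geq1$ and global sections $s_0,\ldots,s_q$ generating $m\mc{N}$ such that, everywhere on $\mc{X}(\mb{C})$,
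\[e^{-\eps m}\leq\max_j\|s_j\|\leq\sum_j\|s_j\|\leq e^{\eps m}.\]
\end{lem}

\begin{proof}
By Theorem \ref{Zhang}(2) and compactness, some $m_0\mc{N}$ has complex sections $\sigma_1,\ldots,\sigma_l$ with $e^{-\eps m_0/2}\leq\max\|\sigma_j\|\leq1$ everywhere. Let $m$ be a large multiple of $m_0$, and let $\tau_1,\ldots,\tau_{2l}\in H^0(\mc{X},m\mc{N})\otimes\mb{R}$ be the real and imaginary parts of the $\sigma_j^{m/m_0}$. Conjugation preserves sup norms, so $\frac12e^{-\eps m/2}\leq\max\|\tau_j\|\leq1$ everywhere.

Take a basis $e_1,\ldots,e_b$ of $H^0(\mc{X},m\mc{N})$ consisting of small sections. It generates $m\mc{N}$, since $\mc{N}$ is ample. Write $\tau_j=\tau_j'+\sum_i\theta_{ji}e_i$ with $\tau'_j$ integral and $0\leq\theta_{ji}<1$, and let $s_0,\ldots,s_q$ list the $\tau_j'$ and the $e_i$. Then $\|s_i\|\leq b+1$ and $\|\tau_j\|\leq(b+1)\max_i\|s_i\|$ at every point. Hence
\[\frac{e^{-\eps m/2}}{2(b+1)}\leq\max_j\|s_j\|\leq\sum_j\|s_j\|\leq(2l+b)(b+1).\]
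As $l$ is fixed and $b=O(m^d)$, the claim follows for large $m$.
\end{proof}

\begin{lem}\label{Universal}
In the situation of Lemma \ref{Sections}, the hypersurface
\[\mc{Z}=\{z_0s_0+\cdots+z_qs_q=0\}\subset\mc{X}\times_{\mb{Z}}\mb{P}^q_{\mb{Z}}\]
is an arithmetic variety of dimension $d+q$. For nef bundles $\oA_i$ on $\mc{X}$ we have
\begin{gather}
\big(\oA_1\cdots\oA_{d+q-j}\cdot\oxi^{j}\cdot\mc{Z}\big)=0\qquad\text{for }j>q,\label{vanish}\\
\Big|\frac1m\big(\oA_1\cdots\oA_d\cdot\oxi^{q}\cdot\mc{Z}\big)-\big(\oA_1\cdots\oA_d\cdot\oN\big)\Big|\leq\eps\,(A_1\cdots A_d).\label{approx}
\end{gather}
\end{lem}

\begin{proof}
Locally on $\mc{X}$ one of the $s_i$ is invertible, so $\mc{Z}$ is a $\mb{P}^{q-1}$-bundle over $\mc{X}$. This gives the first assertion.

Let $j\geq q$ and $\bA=\oA_1\cdots\oA_{d+q-j}$, and let $c_1(\bA)$ be the product of the curvatures. Apply \eqref{induction} on $\mc{X}\times\mb{P}^q$ to the section $S=\sum z_is_i$ of $m\oN+\oxi$:
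\[\big(\bA\cdot\oxi^{j}\cdot\mc{Z}\big)=\big(\bA\cdot\oxi^{j}\cdot(m\oN+\oxi)\big)+\int\log\|S\|\;c_1(\bA)\,c_1(\oxi)^j.\]
By \eqref{product} and $\big(\oxi^{q+1}\big)=0$, only products with exactly $q$ factors $\oxi$ contribute to the first term on the right. If $j>q$, that term therefore vanishes. So does the measure, because $\dim\mb{P}^q(\mb{C})=q$. This proves \eqref{vanish}.

If $j=q$, the right side equals
\[m\big(\bA\cdot\oN\big)+\int_{\mc{X}(\mb{C})}\varphi\;c_1(\bA),\qquad\text{where}\quad\varphi(x)=\int_T\log\Big\|\sum_iz_is_i(x)\Big\|\,dz.\]
Jensen's formula in the variable $z_i$ gives $\varphi\geq\log\|s_i\|$ for each $i$, and clearly $\varphi\leq\log\sum\|s_i\|$. Thus $|\varphi|\leq\eps m$, which proves \eqref{approx}.
\end{proof}

In the next two proofs we may assume that
\begin{equation}\label{star}
\text{$\mc{X}$ is normal, and each given bundle is ample with ample underlying line bundle.}\tag{$*$}
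\end{equation}
Indeed, we pass to the normalization and make the metrics smooth by continuity. We then fix one bundle $\oA$ as in \eqref{star}, replace each given $\oL$ by $p\oL+\oA$, divide the inequality by $p^{2\dim\mc{X}}$, and let $p\to\infty$. After this replacement all arithmetic intersection numbers of the given bundles are positive.

\begin{lem}\label{Key}
Let $\mc{X}$ be an arithmetic variety of dimension $n+r$, with $n\geq2$ and $r\geq0$. Let $\oL,\oM$ be nef, and let $\bH=\oH_1\cdots\oH_{n-1}$ and $\bN=\oN_1\cdots\oN_r$ be products of arbitrary nef bundles. Then
\[\big(\oM^n\cdot\bN\big)\big(\oL\cdot\bH\cdot\bN\big)\leq n\,\big(\oL\cdot\oM^{n-1}\cdot\bN\big)\big(\oM\cdot\bH\cdot\bN\big).\]
\end{lem}

\begin{proof}
We use induction on $r$, for all $n$ and $\mc{X}$ at once, and we assume \eqref{star}.

Let $r=0$, and take positive integers $a,b$ with $a/b>n\big(\oL\cdot\oM^{n-1}\big)/\big(\oM^n\big)$. By Theorem \ref{Yuan}, a positive multiple of $a\oM-b\oL$ has a nonzero small section. So \eqref{induction} gives $b\big(\oL\cdot\bH\big)\leq a\big(\oM\cdot\bH\big)$. Now let $a/b$ decrease to its lower bound.

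Let $r\geq1$ and $\bN'=\oN_1\cdots\oN_{r-1}$. Given $\eps>0$, form the variety $\mc{Z}$ of Lemma \ref{Universal} for $\oN=\oN_r$. Its dimension is $(n+q)+(r-1)$. For a positive integer $t$ put $\oM_t=\oM+t\oxi$. The induction hypothesis on $\mc{Z}$, with $(n+q,\ \oM_t,\ \bH\cdot\oxi^{q},\ \bN')$ in place of $(n,\oM,\bH,\bN)$, reads
\[\big(\oM_t^{n+q}\cdot\bN'\big)\big(\oL\cdot\bH\cdot\oxi^{q}\cdot\bN'\big)\leq(n+q)\big(\oL\cdot\oM_t^{n+q-1}\cdot\bN'\big)\big(\oM_t\cdot\bH\cdot\oxi^{q}\cdot\bN'\big).\]
By \eqref{vanish}, the last factor does not depend on $t$, and both sides are polynomials in $t$ of degree at most $q$. Divide by $m^2t^q$ and let $t\to\infty$. With the notation $\langle\bA\rangle=\frac1m\big(\bA\cdot\bN'\cdot\oxi^{q}\cdot\mc{Z}\big)$, we get
\[\binom{n+q}{q}\langle\oM^n\rangle\langle\oL\cdot\bH\rangle\leq(n+q)\binom{n+q-1}{q}\langle\oL\cdot\oM^{n-1}\rangle\langle\oM\cdot\bH\rangle.\]
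Since $(n+q)\binom{n+q-1}{q}=n\binom{n+q}{q}$, this says
\[\langle\oM^n\rangle\langle\oL\cdot\bH\rangle\leq n\,\langle\oL\cdot\oM^{n-1}\rangle\langle\oM\cdot\bH\rangle.\]
By \eqref{approx}, each $\langle\bA\rangle$ tends to $(\bA\cdot\bN)$ as $\eps\to0$.
\end{proof}

The passage to general $k$ is the telescoping argument of \cite{Dan20,Son23}. With $l=d+1-r-k$, the following statement is Theorem \ref{MainIntro} with its denominator cleared.

\begin{thm}\label{Main}
Let $\mc{X}$ be an arithmetic variety of dimension $k+l+r$, with $k,l\geq1$ and $r\geq0$. Let $\oL_1,\ldots,\oL_k,\oM$ be nef, and let $\bH$ and $\bN$ be products of $l$ and of $r$ nef bundles, respectively. Then
\[\big(\oM^{k+l}\cdot\bN\big)\big(\oL_1\cdots\oL_k\cdot\bH\cdot\bN\big)\leq(l+1)^k\big(\oL_1\cdots\oL_k\cdot\oM^{l}\cdot\bN\big)\big(\oM^k\cdot\bH\cdot\bN\big).\]
\end{thm}

\begin{proof}
Assume \eqref{star}. For $0\leq i\leq k$ put
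\[\rho_i=\frac{\big(\oM^{i}\cdot\oL_{i+1}\cdots\oL_k\cdot\bH\cdot\bN\big)}{\big(\oM^{i}\cdot\oL_{i+1}\cdots\oL_k\cdot\oM^{l}\cdot\bN\big)}.\]
For $i\geq1$, apply Lemma \ref{Key} with $n=l+1$, $\oL=\oL_i$, and $\oM^{i-1}\cdot\oL_{i+1}\cdots\oL_k\cdot\bN$ in place of $\bN$. It gives $\rho_{i-1}\leq(l+1)\rho_i$. Hence $\rho_0\leq(l+1)^k\rho_k$, which is the assertion.
\end{proof}

\section{The relative degree formula}\label{SecRel}

We return to the model $(\mc{X},\oH)$ of the introduction. By Theorem \ref{Zhang}(1), we can fix $m$ such that $mH$ is very ample on $X$ and $H^0(\mc{X},m\mc{H})$ has a basis $e_1,\ldots,e_b$ with $\|e_i\|_{\sup}\leq1/2$. Put
\[C=(2m)^d,\qquad\delta=(\log2)/m.\]

We need a standard B\'ezout estimate, in the style of Faltings \cite[\S2]{Fal91}. A variant of it is applied to subvarieties in \cite[Lemma 4.5]{Son23}.

\begin{lem}\label{Bezout}
Let $\mc{W}$ be a reduced scheme of pure dimension, projective and flat over $\mb{Z}$, and let $\oE$ be nef on $\mc{W}$. Let $V$ be an irreducible component of the common zero locus in $W$ of some small sections of $\oE$. Let $c$ be its codimension and $\mc{V}$ its closure in $\mc{W}$. Then every product $\bA$ of $\dim\mc{V}$ nef bundles satisfies
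\[(\bA\cdot\mc{V})\leq\big(\bA\cdot\oE^{c}\cdot\mc{W}\big).\]
\end{lem}

\begin{proof}
Replacing $\mc{W}$ by a component containing $V$ does not increase the right side, so we may assume that $\mc{W}$ is integral. If $c=0$, then $\mc{V}=\mc{W}$. Otherwise one of the sections, say $s$, is nonzero on $\mc{W}$. Let $\mc{W}'$ be a component of $\di(s)$ containing $V$. It is horizontal, and $V$ is a component of codimension $c-1$ of the zero locus in $W'$. By induction on $c$ and by \eqref{induction},
\[(\bA\cdot\mc{V})\leq\big(\bA\cdot\oE^{c-1}\cdot\mc{W}'\big)\leq\big(\bA\cdot\oE^{c-1}\cdot\di(s)\big)\leq\big(\bA\cdot\oE^{c}\cdot\mc{W}\big).\qedhere\]
\end{proof}

\begin{thm}\label{Leibniz}
For dominant rational self-maps $f,g$ of $X$ and $0\leq k\leq d+1$,
\[\hdeg_k(f\circ g)\leq C\big(\deg_k(f)\,\hdeg_k(g)+\hdeg_k(f)\deg_{k-1}(g)\big).\]
\end{thm}

\begin{proof}
The scheme $\mc{W}=\Gamma_g\times_{\mb{Z}}\Gamma_f\subset\mc{X}^4$ is flat over $\mb{Z}$ and reduced, of pure dimension $2d+1$. The sections
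\[e_i(x_2)e_j(x_3)-e_j(x_2)e_i(x_3)\]
of $\oE=m(\oH_2+\oH_3)$ are small. Since $mH$ is very ample, their common zero locus in $W$ is $\{x_2=x_3\}$.

Let $U_g,U_f\subset X$ be the domains of definition of $g$ and $f$. Then $U_g\times U_f$ is an open subset of $W$, and it meets this zero locus in
\[\big\{\big(x,\,g(x),\,g(x),\,f(g(x))\big):x\in U_g\cap g^{-1}(U_f)\big\}.\]
This set is nonempty and irreducible of dimension $d$. Its closure $V$ is therefore a component of the zero locus, of codimension $d$ in $W$. The projection $(x_1,x_4)$ maps $\mc{V}$ birationally onto $\Gamma_{f\circ g}$. Lemma \ref{Bezout} now gives
\[\hdeg_k(f\circ g)=\big(\oH_1^{d+1-k}\cdot\oH_4^k\cdot\mc{V}\big)\leq m^d\sum_{i=0}^d\binom di\big(\oH_1^{d+1-k}\cdot\oH_2^{i}\cdot\oH_3^{d-i}\cdot\oH_4^k\cdot(\Gamma_g\times_{\mb{Z}}\Gamma_f)\big).\]
By \eqref{product}, the last intersection number is $\hdeg_k(g)\deg_k(f)$ for $i=k$, it is $\deg_{k-1}(g)\,\hdeg_k(f)$ for $i=k-1$, and it is zero otherwise. Finally, $m^d\binom di\leq C$.
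\end{proof}

The same computation on generic fibers gives $\deg_k(f\circ g)\leq C\deg_k(f)\deg_k(g)$, so it also recovers the existence of $\lambda_k(f)$.

\begin{thm}\label{Rel}
For dominant rational self-maps $f,g$ of $X$ and $0\leq k\leq d+1$,
\[\hdeg_k(f\circ g)\leq\frac{2C}{\delta}\,\hdeg_k(f)\,\hdeg_k(g).\]
The limit $\alpha_k(f)$ exists and equals $\max\{\lambda_k(f),\lambda_{k-1}(f)\}$. In particular, it does not depend on $(\mc{X},\oH)$.
\end{thm}

\begin{proof}
As in \cite{Son23}, we compare arithmetic and geometric degrees by twisting the metric. The bundle $\oH(-\delta)$ is nef. Indeed, twisting changes neither the curvature nor the degrees on vertical curves, and each horizontal curve avoids being contained in the divisor of some $e_i$, which is a small section of $m\big(\oH(-\delta)\big)$. By \eqref{induction} with $s=1$, intersecting with $\ov{\mc{O}}(\delta)$ gives $\delta$ times the intersection number on the generic fiber. Hence
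\[0\leq\big(\oH_1(-\delta)^{d+1-k}\cdot\oH_2(-\delta)^k\cdot\Gamma_f\big)=\hdeg_k(f)-\delta\big((d+1-k)\deg_k(f)+k\deg_{k-1}(f)\big),\]
and so
\begin{equation}\label{lower}
\hdeg_k(f)\geq\delta\max\{\deg_k(f),\deg_{k-1}(f)\}.
\end{equation}
Inserting \eqref{lower} for $f$ and for $g$ into Theorem \ref{Leibniz} gives the first assertion. By Fekete's lemma, the limit $\alpha=\alpha_k(f)$ exists and is finite.

Put $\lambda=\max\{\lambda_k(f),\lambda_{k-1}(f)\}$. Applying \eqref{lower} to $f^n$ gives $\alpha\geq\lambda\geq1$. Applying Theorem \ref{Leibniz} to $f^n\circ f^n$ gives
\[\hdeg_k(f^{2n})\leq C\big(\deg_k(f^n)+\deg_{k-1}(f^n)\big)\,\hdeg_k(f^n).\]
Taking $n$-th roots and letting $n\to\infty$, we find $\alpha^2\leq\lambda\alpha$. Thus $\alpha=\lambda$.
\end{proof}

\end{document}
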